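\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf{P}}
\def\GG{\mathbf{G}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\fN{\mathfrak{N}}
\def\fX{\mathfrak{X}}
\def\fS{\mathfrak{S}}

\begin{document}

\title{The universal $K3$ surface of genus 22 via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the linear relations among its nodes, we write down the general $8$-nodal scroll of degree $9$ in a cubic fourfold of discriminant $42$. This gives a short proof of the theorem of Farkas and Verra that the universal $K3$ surface of genus $22$ is unirational, and shows that it is in fact rational.
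\end{abstract}

\maketitle

\section{Introduction}

Let $\F_g$ be the moduli space of complex $K3$ surfaces with a primitive polarization of degree $2g-2$, and let $\F_{g,1}\to\F_g$ be the universal $K3$ surface. Gritsenko, Hulek and Sankaran \cite{GHS} showed that $\F_g$ is of general type once $g>62$. At the other end, Mukai's projective models give the unirationality of $\F_g$ for $g\leq 13$ and $g=16,18,20$, see \cite{Mu} and the references there. Meng \cite{Me1}, \cite{Me2} has recently added the genera $21$ and $15$. Special cubic fourfolds were used for $g=14$ in \cite{N} and \cite{FV1}, and then for $g=22$ by Farkas and Verra \cite{FV2}. Our purpose is to give a simpler proof of their result:

\begin{theorem}\label{main}
The variety $\F_{22,1}$ is unirational.
\end{theorem}

We begin where they do. By work of Hassett \cite{H}, the Hilbert square of a general $[S,H]\in\F_{22}$ is the variety of lines $F(X)$ of a cubic fourfold $X$ of discriminant $42$. The nonreduced subschemes supported at a point $p\in S$ form a rational curve in $F(X)$, and hence give a scroll $R\subseteq X$, which has degree $9$. Lai \cite{L} showed that the general cubic of discriminant $42$ contains such a scroll with $8$ nodes, lying on a $\PP^5$ of cubics. The problem is to parametrize these scrolls. In \cite{FV2} this is done by cutting $R$ with a quadric, studying the resulting nodal curve of arithmetic genus $12$ by liaison, and checking the necessary transversality statements by degeneration. Russo and Staglian\`o \cite{RS} have a different, computer-aided, construction of the general $K3$ surface of genus $22$.

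We parametrize the scrolls by a formula. Regard $\CC^8$ as an algebra under coordinatewise multiplication. For general $a,b\in\CC^8$ put
\begin{equation}\label{UW}
U=\langle a,\ b\rangle,\qquad W=\langle ab,\ b-a^2,\ b^2-a\rangle .
\end{equation}
In view of the identity
\begin{equation}\label{identity}
(a+t+bt^2)(b-at)=ab\,(1-t^3)+(b-a^2)\,t+(b^2-a)\,t^2,
\end{equation}
the $3$-dimensional space $(a+t+bt^2)^{-1}W$ meets $U$ nontrivially. For general $t\in\CC$ its image is a line in $\PP(\CC^8/U)\cong\PP^5$. Let $R_{a,b}$ be the surface swept out by these lines. Theorem \ref{main} is an immediate consequence of the following statement.

\begin{theorem}\label{param}
For general $(a,b)$, the surface $R_{a,b}$ is an $8$-nodal scroll of degree $9$, and the cubics containing it form a $\PP^5$. The resulting Zariski locally trivial $\PP^5$-bundle over an open subset of $\CC^{16}$ dominates $\F_{22,1}$.
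\end{theorem}

The idea of the proof is as follows. Let $\cQ$ be the universal quotient bundle on the curve of rulings of a nodal scroll. A node is a section of $\cQ$ with two zeros, so it gives a section of $\cQ(-2)$. We thus have eight vectors in $\CC^6$ and eight vectors in $H^0(\cQ(-2))\cong\CC^5$. Their spaces of relations are $U$ and $W$, and the scroll can be read off from them.

The pair $(a,b)$ turns out to be unique up to a linear action of $\fS_3\times\fS_8$. A few more lines then give a stronger result, which to our knowledge is new. Its analogue in genus $14$ is the main theorem of \cite{FV1}.

\begin{theorem}\label{rational}
The variety $\F_{22,1}$ is rational.
\end{theorem}

Apart from standard facts, we use Hassett's theorem and a single example from \cite{L}, which Lai verified by computer. Both also underlie \cite{FV2}. We need no further computer calculation and no result of \cite{FV2}. The reduction to scrolls in Section 2 follows the strategy of \cite{L} and \cite{FV2}; in particular, Proposition \ref{K3} is a form of \cite[Theorem 1.2]{FV2}, proved here without the nef cone of $S^{[2]}$. The new argument is in Section 3. Passing from points to their relations is the classical Gale transform, see \cite{EP}. The eight points on a Hirzebruch surface which appear at the end of that section have a counterpart in the parameter space of \cite{FV2}.

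\section{Pointed $K3$ surfaces via nodal scrolls}

\subsection{A family of nodal scrolls.}
Let $V=\CC^6$, and let $\PP^5=\PP(V)$ be the space of lines in $V$. By a \emph{scroll} we mean a morphism $\gamma\colon\PP^1\to\GG(1,5)$ of degree $9$. Scrolls form a smooth variety of dimension $6\cdot 9+8=62$, acted on by the group $G:=PGL(2)\times PGL(6)$ of dimension $38$. To $\gamma$ we attach its image $C$, the tautological sequence
$$0\longrightarrow\cL\longrightarrow V\otimes\OO_{\PP^1}\longrightarrow\cQ\longrightarrow 0,$$
and the map $\nu\colon R':=\PP(\cL)\to\PP^5$, whose image we denote by $R$.

The scroll is \emph{$8$-nodal} if $\nu$ is an immersion which is injective except over eight points, the \emph{nodes}, at each of which $R$ has two branches whose tangent planes meet only at that point. In this case $\gamma$ is an embedding, each node lies on exactly two rulings, and only eight pairs of rulings meet.

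\begin{theorem}[Lai, {\cite[Proposition 2.2 and \S 2.3]{L}}]\label{lai}
There are an $8$-nodal scroll $\gamma_0$ with $h^0(\cI_{R_0}(3))=6$ and a smooth cubic fourfold $X_0\supseteq R_0$, such that the space of first order deformations of $C_0$ in $F(X_0)$ has dimension $2$.
\end{theorem}

We need to know the position of the nodes of $R_0$. Factoring the rows of the matrix in \cite[\S 2.3]{L}, one finds that the ruling with parameter $t$ consists of the points
$$[z_1:\dots:z_6]=\bigl[yf_1:yf_2:yf_3:yf_4:x+y(1+t+\dots+t^8):xt+y\bigr],$$
where $[x:y]\in\PP^1$ and
\begin{align*}
f_1&=-t(t-1)(t+1)^2(t-2)(t-3)(t-4)(t-5),\\
f_2&=(2t+1)(t^2-4)(t^2-9)(t^2-16)(t-5),\\
f_3&=-t(t^2-1)(t+2)(t+3)(t^2-16)(t-5),\\
f_4&=-t(t^2-1)(t^2-4)(t^2-9)(t+4).
\end{align*}
For $j\leq 4$, let $\Pi_j$ be the plane spanned by the line $D=\{z_1=\dots=z_4=0\}$ and the $j$-th coordinate point. The rulings with parameters in
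$$\{-2,-3,-4\},\qquad\{-1,0,1\},\qquad\{2,3\},\qquad\{4,5\}$$
lie in $\Pi_1,\dots,\Pi_4$ respectively, and they meet $D$ in distinct points. So the nodes are the vertices of a triangle in each of $\Pi_1,\Pi_2$, together with one point in each of $\Pi_3,\Pi_4$, and none lies on $D$. It follows that \emph{the nodes span $\PP^5$}. They also \emph{impose independent conditions on quadrics}, since a node in $\Pi_j$ is separated from the other seven by the product of $z_j$ and a linear form.

Let $\cC_{42}$ be the locus, in the moduli space of smooth cubic fourfolds, where the square of the hyperplane class $h$ lies in a saturated rank $2$ lattice of algebraic classes of discriminant $42$. It is an irreducible divisor \cite[Theorem 1.0.1]{H}.

\begin{proposition}\label{family}
There is an irreducible $G$-invariant variety $\fN$ of $8$-nodal scrolls, of dimension $54$, whose members are spanned by their nodes and satisfy $h^0(\cI_R(3))=6$. The variety
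$$\fX:=\bigl\{(\gamma,X):\gamma\in\fN,\ X\supseteq R\text{ a smooth cubic}\bigr\}$$
is irreducible of dimension $59$, surjects onto $\fN$, and dominates $\cC_{42}$.
\end{proposition}

\begin{proof}
Under a small deformation of an $8$-nodal scroll, $\nu$ remains an immersion, and double points can occur only near the old nodes. The persistence of a node is one analytic equation: after a local projection to $\CC^4$ the two branches meet transversally, and their fifth coordinates have to agree at the point of intersection. Hence a component $\fN$ through $\gamma_0$ of the locus of $8$-nodal scrolls has dimension at least $62-8=54$. We shrink $\fN$ to the invariant neighbourhood of $\gamma_0$ on which the nodes span $\PP^5$, the nodes impose independent conditions on quadrics, and $h^0(\cI_R(3))\leq 6$.

Since $R$ is not a cone, $\OO_{R'}(1)$ is very ample. Multiplying its sections by quadrics which vanish at all nodes but one, we see that descending to $R$ imposes $8$ independent conditions on the $58$-dimensional space $H^0(\OO_{R'}(3))=H^0(\mathrm{Sym}^3\cL^\vee)$. Thus $h^0(\cI_R(3))\geq 56-50=6$, and equality holds. So $\fX$ is open in a $\PP^5$-bundle over $\fN$, and it contains $(\gamma_0,X_0)$. We replace $\fN$ by the open image of $\fX$.

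For $(\gamma,X)\in\fX$, the double point formula \cite[Theorem 9.3]{Ful} gives
$$R^2=6h^2+3hK_{R'}+K_{R'}^2-c_2(R')+2\cdot 8=54-33+8-4+16=41.$$
The lattice $\langle h^2,R\rangle$ has squarefree discriminant $3\cdot41-9^2=42$, so it is saturated and $[X]\in\cC_{42}$. The image of $\fX$ in $|\OO_{\PP^5}(3)|=\PP^{55}$ therefore has dimension at most $54$. By Theorem \ref{lai}, the fibre over $X_0$ has dimension at most $2+3=5$ at $\gamma_0$, so this image has dimension at least $\dim\fX-5=\dim\fN\geq54$. Hence $\dim\fN=54$ and $\fX$ dominates $\cC_{42}$.
\end{proof}

\subsection{Recovering the pointed $K3$ surface.}
For $[S,H]\in\F_{22}$, we also write $H$ for the induced class on $S^{[2]}$. The exceptional divisor of the Hilbert--Chow morphism has class $2\delta$ and is a $\PP^1$-bundle over $S$, with fibres $\Delta_p$. We identify curve classes with rational divisor classes by means of the Beauville--Bogomolov form. Then $H^2=42$, $H\cdot\delta=0$, $\delta^2=-2$ and $[\Delta_p]=\delta/2$.

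\begin{theorem}[Hassett, {\cite[\S 5 and Theorem 6.1.4]{H}}; see also \cite{B}]\label{hassett}
There is a dominant rational map $\varphi\colon\F_{22}\dashrightarrow\cC_{42}$ of degree $2$ with the following property. For general $[S,H]$ and $[X]=\varphi([S,H])$, one has $F(X)\cong S^{[2]}$, with Pl\"ucker class $\sigma=2H-9\delta$.
\end{theorem}

\begin{proposition}\label{K3}
There is a dominant $G$-invariant rational map $\psi\colon\fX\dashrightarrow\F_{22,1}$ which separates very general $G$-orbits.
\end{proposition}

\begin{proof}
Take a very general $(\gamma,X)\in\fX$, and let $[S_1,H_1]$ and $[S_2,H_2]$ be the two points of $\varphi^{-1}([X])$. Both surfaces have Picard number one. Hence they are not isomorphic, and they have no nontrivial automorphisms \cite[Corollary 15.2.12]{Hu}.

An irreducible curve of class $\delta_j/2$ on $S_j^{[2]}\cong F(X)$ has degree zero on $H_j$. It is therefore contracted by the Hilbert--Chow morphism, and equals some $\Delta_p$. Thus $S_j$ is recovered as the base of the family of curves of class $\delta_j/2$, and in particular $\delta_1\neq\delta_2$. Both classes $\delta_j/2$ have degree $9$ and square $-\frac12$. No other algebraic class does: such a class is $\frac32\sigma+c$, where $c$ has square $-14$ and lies in the line $\sigma^\perp\subseteq\mathrm{Pic}(F(X))_{\mathbb Q}$.

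The Abel--Jacobi map $\alpha\colon H^4(X)\to H^2(F(X))$ sends $h^2$ to $\sigma$ and is an anti-isometry between the primitive parts \cite{BD}. Since $C\cdot\alpha(x)=R\cdot x$ for all $x$, we get $[C]=\frac32\sigma-\alpha(R-3h^2)$. As $(R-3h^2)^2=14$, this is one of the two classes above. Hence $C=\Delta_p$ for a unique $j$ and a unique $p\in S_j$. We set $\psi(\gamma,X):=[S_j,H_j,p]$.

The existence of a polarized isomorphism $S^{[2]}\to F(X)$ taking $\Delta_p$ to $C$ is a constructible relation between $(\gamma,X)$ and $[S,H,p]$. We have seen that it is single valued at very general points of $\fX$, so $\psi$ is a rational map. The point $[S,H,p]$ determines $[X]=\varphi([S,H])$, then the index $j$, and then the curve $C$. So $\psi$ separates very general orbits, and its image has dimension at least $59-38=21=\dim\F_{22,1}$.
\end{proof}

\section{From nodal scrolls to binary forms}

In this section we use only that $\fN$ is an irreducible $G$-invariant family of dimension $54$, consisting of $8$-nodal scrolls spanned by their nodes. We write $P_d=H^0(\OO_{\PP^1}(d))$. For $t=(t_0,t_1)\in\CC^2$, let $\lambda_t=t_1x_0-t_0x_1\in P_1$ be the linear form vanishing at $t$.

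\subsection{Two spaces of relations.}
Fix $\gamma\in\fN$ and represent its nodes by vectors $e_1,\dots,e_8\in V$. Let $q_i\in P_2$ be an equation for the two rulings through $[e_i]$. No two of the $q_i$ are proportional, because two rulings meet at most once. The image of $e_i$ in $H^0(\cQ)$ vanishes at the roots of $q_i$, so it equals $q_is_i$ for some $s_i\in H^0(\cQ(-2))$. We define
$$U:=\Bigl\{u\in\CC^8:\sum u_ie_i=0\Bigr\},\qquad W:=\Bigl\{w\in\CC^8:\sum w_is_i=0\Bigr\}.$$
Thus $\dim U=2$ and $V=\CC^8/U$. We view $q(t):=(q_1(t),\dots,q_8(t))$ as an element of the algebra $\CC^8$.

\begin{lemma}\label{mu}
One has $\dim W=3$, and there is a linear map $\mu\colon U\to P_1$, $u\mapsto\mu_u$, such that
\begin{equation}\label{criterion}
q(t)u\in W\iff\mu_u(t)=0.
\end{equation}
\end{lemma}

\begin{proof}
Since the $e_i$ span $V$, the sections $q_is_i$ generate $\cQ$, and so the $s_i$ generate $\cQ(-2)$. This bundle has rank $4$ and degree $1$, hence
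$$\cQ(-2)\cong\OO^{\oplus3}\oplus\OO(1).$$
It is not trivial, so it cannot be generated by four sections. Therefore the $s_i$ span its $5$-dimensional space of sections, and $\dim W=3$.

If $u\in U$, then $\sum u_iq_is_i=0$. So for each $t\neq 0$ the section $\sum u_iq_i(t)s_i$ of $\cQ(-2)$ vanishes at $t$, that is,
$$\sum u_iq_i(t)s_i=\mu_u(t)\cdot(0,0,0,\lambda_t)$$
for a scalar $\mu_u(t)$. The left side is quadratic in $t$, so $t_0\mu_u(t)$ and $t_1\mu_u(t)$ are quadratic forms. Hence $\mu_u$ is a linear form, and (\ref{criterion}) holds.
\end{proof}

\begin{lemma}\label{recover}
If $0\neq u\in\ker\mu$, then the vectors $q(t)u$ span $W$. Moreover $\mu\neq0$, and for general $t$ the fibre of $\cL$ is
\begin{equation}\label{ruling}
\cL_t=\bigl(q(t)^{-1}W+U\bigr)/U.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the support of $u$. The vectors $q(t)u$ lie in $W$, and they span it unless the $q_i$ with $i\in I$ lie in a pencil. Suppose they do. After rescaling, $q_i=\rho+c_i\rho'$ for $i\in I$, with independent $\rho,\rho'\in P_2$ and distinct $c_i\in\CC$. From $q(t)u\in W$ we get $\sum u_is_i=0$. The vector
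$$e(c):=\sum_{i\in I}\frac{u_i}{c_i-c}\,e_i$$
has poles as a function of $c$, so it is nonzero for general $c$. Its image in $H^0(\cQ)$ is
$$(\rho+c\rho')\sum_{i\in I}\frac{u_i}{c_i-c}\,s_i.$$
Hence the two rulings given by $\rho+c\rho'$ meet at $[e(c)]$. This is impossible, since only eight pairs of rulings meet.

In particular, all nonzero vectors of $\ker\mu$ have the same support, namely that of $W$. This forces $\dim\ker\mu\leq1$, so $\mu\neq0$.

Finally, let $t$ be general. For $w\in W$, the section of $\cQ$ defined by $\sum w_ie_i/q_i(t)$ has the value $\sum w_is_i(t)=0$ at $t$. So the right side of (\ref{ruling}) is contained in $\cL_t$. It has dimension $2$, because $q(t)^{-1}W\cap U$ has dimension $1$ by (\ref{criterion}).
\end{proof}

\subsection{The normal form.}
By (\ref{ruling}), the triple $(q,U,W)$ determines $\gamma$ up to $PGL(6)$. Since $54-35=19$, we obtain the following principle:
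\begin{equation}\label{count}
\text{\emph{triples depending on at most $18$ parameters miss the general $\gamma\in\fN$.}}
\end{equation}
When counting parameters, we may rescale each $q_i$, and so regard it as a point of $\PP(P_2)$. We may also rescale each $e_i$, which rescales the $i$-th coordinate of $\CC^8$.

\begin{proposition}\label{normal}
Let $\gamma\in\fN$ be general. After a change of coordinates on $\PP^1$ and a rescaling of the $e_i$ and $q_i$, there are $a,b\in\CC^8$ such that $q(t)=at_0^2+t_0t_1+bt_1^2$ and $U,W$ are given by (\ref{UW}). In particular $R=R_{a,b}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\mu$ is an isomorphism.} Otherwise, let $u$ span $\ker\mu$, and rescale so that all $u_i\in\{0,1\}$. By Lemma \ref{recover}, $q$ and $u$ determine $W$. Let $\tau\in\PP^1$ be the common zero of the forms in $\mu(U)$, and suppose that exactly $k$ of the $q_i$ vanish at $\tau$. The pair $(\tau,q)$ depends on $17-k$ parameters. By (\ref{criterion}), $U$ lies in the space $\{z:q(\tau)z\in W\}$, which has dimension at most $3+k$. Since $U$ contains $u$, it depends on at most $k+1$ further parameters. The total is at most $18$, contrary to (\ref{count}).

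\smallskip

We can now set $l(t):=\mu^{-1}(\lambda_t)$. Its coordinates $l_1,\dots,l_8$ are linear forms in $t$, and
$$U=\{l(t):t\in\CC^2\},\qquad q(t)l(t)\in W\ \text{ for all }t.$$
Let $W_0\subseteq W$ be the span of the vectors $q(t)l(t)$. Its dimension $r\leq3$ is also the dimension of the span of the eight binary cubics $q_il_i$.

\smallskip

\emph{Step 2: $r=3$.} Let $m$ be the number of nonzero $l_i$. Then $m\geq4$, as otherwise $U$ would contain a nontrivial relation involving at most two nodes. A binary cubic has at most three quadratic factors up to scale, so $r\geq2$.

Suppose $r=2$. The pencil spanned by the $q_il_i$ depends on $4$ parameters. Each pair $([q_i],[l_i])$ with $l_i\neq0$ is a factorization of a member of this pencil, and depends on one parameter. Each remaining $q_i$ depends on two. These data determine $U$ and $W_0$. Write $W=W_0+\CC w$. For the indices with $l_i=0$, we rescale so that $w_i\in\{0,1\}$. The other coordinates of $w$ give $m-2$ parameters modulo $W_0$. The total is
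$$4+m+2(8-m)+(m-2)=18,$$
again contrary to (\ref{count}).

\smallskip

\emph{Step 3: coordinates.} We now have $W=W_0$. No $l_i$ is zero, for otherwise $U$ and $W$ would lie in a common coordinate hyperplane, and $R$ would be degenerate by (\ref{ruling}). The cubics $q_il_i$ span the kernel of a functional $[\theta]\in\PP(P_3^\vee)$. So the triple $(q,U,W)$ is determined by the eight points $([q_i],[l_i])$ on the surface
$$Z_\theta:=\bigl\{([\rho],[\lambda])\in\PP(P_2)\times\PP(P_1):\theta(\rho\lambda)=0\bigr\}.$$
Together with $[\theta]$, these make $3+16=19$ parameters. By (\ref{count}), $[\theta]$ lies in the open $PGL(2)$-orbit of $\PP(P_3^\vee)$. We may therefore assume that $\theta$ is the sum of the coefficients of $t_0^3$ and $t_1^3$.

Then $Z_\theta$ is the blow-up of $\PP(P_2)$ at $[t_0t_1]$. By (\ref{count}) again, each $q_i$ has nonzero middle coefficient and is not a multiple of $t_0t_1$. After rescaling, the equation $\theta(q_il_i)=0$ gives
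\begin{equation}\label{ql}
q_i=a_it_0^2+t_0t_1+b_it_1^2,\qquad l_i=b_it_0-a_it_1.
\end{equation}
Thus $U=\langle a,b\rangle$, and (\ref{identity}) shows that $W=W_0$ is the space in (\ref{UW}).
\end{proof}

\section{The parametrization of $\F_{22,1}$}

\begin{proof}[Proof of Theorems \ref{param} and \ref{main}]
Consider the pairs $(a,b)$ for which (\ref{UW}) and (\ref{ql}) are the data of some $\gamma\in\fN$. They form a constructible subset of $\CC^{16}$, and by Proposition \ref{normal} the $G$-orbits of the corresponding scrolls are dense in $\fN$. Since $54-38=16$, this subset contains a dense open set $B\subseteq\CC^{16}$, and the orbits coming from any such $B$ are still dense in $\fN$.

After shrinking $B$ we trivialize the bundle with fibres $\CC^8/\langle a,b\rangle$, and obtain a morphism $B\to\fN$. The spaces $H^0(\cI_{R_{a,b}}(3))$ form a vector bundle $\cK$ of rank $6$ on $B$, and $G\times\PP(\cK)$ dominates $\fX$. By Proposition \ref{K3}, the $G$-invariant map $\psi$ induces a dominant rational map
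$$\Phi\colon\PP(\cK)\dashrightarrow\F_{22,1}.$$
Its source is birational to $\CC^{16}\times\PP^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
The functional $\theta$ of Step 3 is a cubic with three distinct roots in the dual variables, so the stabilizer of $[\theta]$ in $PGL(2)$ is $\fS_3$. Its action on the forms $q_i$ in (\ref{ql}) is generated by
$$(a,b)\mapsto(b,a)\quad\text{and}\quad(a,b)\mapsto(\omega a,\omega^2b),\qquad\omega=e^{2\pi i/3}.$$
These substitutions fix $U$ and $W$, and only reparametrize the rulings of $R_{a,b}$. The group $\fS_8$ acts by permuting the coordinates of $\CC^8$. Put $\Sigma:=\fS_3\times\fS_8$, and shrink $B$ so that $\Sigma$ acts freely on it and $a_ib_j\neq a_jb_i$ for $i\neq j$. Then $\cK$ is $\Sigma$-equivariant and $\Phi$ is $\Sigma$-invariant.

Suppose two very general points of $\PP(\cK)$ have the same image under $\Phi$. By Proposition \ref{K3} they differ by an element of $G$. The hyperplane $\ker\theta$ and the unordered set of the $[q_i]$ are canonically attached to $\gamma$. So, after acting by $\Sigma$, we may assume that this element is trivial on $\PP^1$ and respects the order of the nodes. The two pairs $(a,b)$ then coincide, and what remains is a projectivity fixing each node. It is the identity, since the conditions $a_ib_j\neq a_jb_i$ say that any six nodes are independent. Hence $\F_{22,1}$ is birational to $\PP(\cK)/\Sigma$. As in the no-name lemma, $\cK$ descends to $B/\Sigma$, so this quotient is birational to $(\CC^{16}/\Sigma)\times\PP^5$.

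It remains to see that $\CC^{16}/\Sigma$ is rational. Put $\bar a=\sum a_i$ and $\bar b=\sum b_i$, and define rational functions $x_i,y_i$ by
$$(a_i,b_i)=x_i\,(\bar a,\bar b)+y_i\,(\bar b^2,\bar a^2).$$
The functions $\bar a,\bar b,x_i,y_i$ generate the function field of $\CC^{16}$, subject only to $\sum x_i=1$ and $\sum y_i=0$. The group $\fS_3$ acts only on $(\bar a,\bar b)$, and $\fS_8$ only permutes the pairs $(x_i,y_i)$. By Newton's identities and the Vandermonde determinant, the sixteen invariants
$$\bar a\bar b,\qquad\bar a^3+\bar b^3,\qquad\sum_i x_i^k\ \ (2\leq k\leq8),\qquad\sum_i x_i^ky_i\ \ (1\leq k\leq7)$$
separate general orbits. They therefore generate the function field of the $16$-dimensional variety $\CC^{16}/\Sigma$.
\end{proof}

\end{document}
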